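\documentclass{article}
\usepackage{amsmath,amssymb}

\newenvironment{proof}{\noindent{\bf Proof}}{\hfill$\square$\vspace{0.25cm}}
\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\rd}{{\mathbb{R}^d}}
\newcommand{\indiq}{{\bf 1}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cW}{{\cal W}}
\newcommand{\e}{\epsilon}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\vip}{\vskip0.2cm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\begin{document}

\title{Sharp smoothing for multidimensional jumping S.D.E.s
with state-dependent rate of jump}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study a Markov process in $\rd$ whose rate of jump depends on its
position. If a robust version of the real part of its symbol grows like
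$\lambda\log|\xi|$, we show that its law at time $t$ has $s$ derivatives in $L^1$
for every $s<\lambda t$, up to the limit set by the coefficients. The jump measure
may be singular and, under a balance condition, the jumps may have infinite
variation. Under the assumptions of Fournier's one-dimensional theorem, his exponent
$kt/(\theta+t)$ becomes $\min(kt/\theta,k)$, which is optimal. An example shows that
the plain Hartman-Wintner condition on the symbol does not even imply the existence
of a density. The proof is a maximum principle for wave packets.
\end{abstract}

{\it Key words}: Jump processes, State-dependent intensity, Smooth densities,
Hartman-Wintner condition.

{\it MSC 2020}: 60H10, 60J76, 60J35.

\section{Introduction}

Let $(X^x_t)_{t\geq0}$ be a Markov process in $\rd$, issued from $x$, whose generator
acts on smooth functions by
\begin{align}
\cL\phi(y)&=b(y)\cdot\nabla\phi(y)+\frac12\sum_l\nabla^2\phi(y)[\sigma_l(y),\sigma_l(y)]
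+\int_G\gamma(y,z)D_z\phi(y)\,q(dz),\label{gen}\\
D_z\phi(y)&=\phi(y+h(y,z))-\phi(y)-\indiq_{G_2}(z)\,h(y,z)\cdot\nabla\phi(y).\nonumber
\end{align}
The sum is finite, and $(G,q)$ is a $\sigma$-finite measure space split into two
measurable parts $G_1$ and $G_2$. At position $y$, the process makes the jump
$h(y,z)$ with intensity $\gamma(y,z)q(dz)$. The jumps marked in $G_1$ will be
summable, and those marked in $G_2$ only square summable. We ask how many
derivatives the law of $X^x_t$ has.

\vip

For a L\'evy process, one can read this on the Fourier transform. If the real part of
the exponent exceeds $\lambda\log|\xi|$ for large $\xi$, the characteristic function
is $O(|\xi|^{-\lambda t})$. This is the criterion of Hartman-Wintner \cite{hw}, see
also Kallenberg \cite{ka} and Knopova-Schilling \cite{ks}.

When the coefficients vary but $\gamma$ is constant, Malliavin calculus is available.
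Bismut \cite{bi} and Bichteler-Gravereaux-Jacod \cite{bgj} treat smooth measures $q$.
Picard \cite{pi}, Ishikawa-Kunita \cite{ik} and Bally-Caramellino-Kohatsu-Higa
\cite{bck} allow singular ones, provided the small jumps accumulate at a polynomial
speed.

\vip

When $\gamma$ depends on $y$, there is no smooth stochastic flow. The first
smoothness theorem in this case is due to Fournier \cite{f}, for $d=1$, $\sigma=0$,
$G=G_1$ and $\gamma=\gamma(y)$. He assumes $C^{k+1}$ coefficients, and that the jump
kernel dominates measures of mass at least $n$ whose first $k$ derivatives have
relative size $e^{\theta n}$. He obtains a $C^m$ density for $m+1<kt/(\theta+t)$.
Bally-Cl\'ement \cite{bcl} then treated any dimension and rates $\gamma(y,z)$, and
Bally-Caramellino \cite{bc} added the regularity in $x$. In both papers the jumps are
summable, $q$ has a smooth density on $\rd$, and $\nabla_zh$ has full rank.
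Bally-Goreac-Rabiet \cite{bgr} prove, with a Brownian part and summable jumps, that
the semigroup preserves $C^k_b$.

There are also analytic results for kernels comparable to a given model, often with
much rougher coefficients. See Chen-Zhang \cite{cz} for stable-like kernels, Hu-Zhao
\cite{hz} for Schauder estimates with kernels of low singularity, and de
Pablo-Lee-Quir\'os-Ruiz-Cases \cite{plqr} for the gradual gain of integrability
with logarithmic kernels.

\vip

We prove here a Hartman-Wintner theorem for (\ref{gen}), with the same speed
$\lambda t$ as in the L\'evy case. The plane wave $e^{i\xi\cdot u}$ in the symbol has
to be replaced by all the {\it almost} plane waves. This improves on \cite{f,bcl,bc}
in three ways.

$\bullet$ The exponent is sharp. Under exactly the assumptions of \cite{f}, we
replace $kt/(\theta+t)$ by $\min(kt/\theta,k)$, and neither term of the minimum can be
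raised.

$\bullet$ In any dimension, the jump kernel need not have an absolutely continuous
part. It may be carried by finitely many lines, or be purely atomic, with far fewer
small jumps than in \cite{pi}. The latter case seems new even for a constant rate.

$\bullet$ Infinite variation, which is left open in \cite{f}, is allowed. When the
rate of the non-summable jumps depends on $y$, we need a balance condition, which
holds in the stable-like case.

On the other hand, our coefficients are bounded, as in \cite{f}, and we do not use
any smoothing that might come from $b$ or $\sigma$.

\vip

The proof goes as follows:

(a) we measure $u(t,x)=E[f(X^x_t)]$ against wave packets, indexed by a point $x$ and
a matrix $A$, whose frequencies are close to some $\xi$;

(b) a small jump acts on a packet, up to a controlled error, by moving $(x,A)$ to
$(x+h,(I+\nabla h)A)$, so that a maximum principle holds in the variables $(x,A)$;

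(c) at a maximum, the packet coefficient is an almost plane wave as a function of
$x$, and so it decreases at rate nearly $\lambda\log|\xi|$;

(d) this pays for a regularity index growing linearly in time.

\vip

Several ingredients are borrowed. Frequency localized maximum principles go back to
Wang-Zhang \cite{wz}. Littlewood-Paley arguments of this kind were applied to
L\'evy-type operators by Chen-Zhang-Zhao \cite{czz}, Ling-Zhao \cite{lz} and in
\cite{hz}. Moving wave packets by a linearized map is classical, see
C\'ordoba-Fefferman \cite{cf}, and so are time-dependent regularity indices, see
\cite[Chapter 3]{bcd}. The approximation of the drift by jumps is taken from \cite{f}.

\vip

Section \ref{results} contains the statements. The main theorem is deduced from a
semigroup estimate in Section \ref{mainproof}, and this estimate is established in
Section \ref{gainproof}. The criteria and counterexamples are checked in the Appendix.

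\section{Results}\label{results}

We write $\jb y=(1+|y|^2)^{1/2}$, we use operator norms for matrices, and
$\|f\|_{C^m}=\sum_{l\leq m}\sup|\nabla^lf|$. Derivatives of $h$ and $\gamma$ are taken
in $y$ unless otherwise stated. We set $\iota=\iota(z)=1$ on $G_1$ and $\iota=2$ on
$G_2$. The equation associated with (\ref{gen}) is
\begin{align*}
X_t=x&+\int_0^tb(X_s)ds+\sum_l\int_0^t\sigma_l(X_s)dW^l_s\\
&+\int_0^t\!\int_0^\infty\!\!\int_Gh(X_{s-},z)\indiq_{\{u\leq\gamma(X_{s-},z)\}}
\bar N(ds,du,dz),
\end{align*}
where $W$ is a Brownian motion and $\bar N$ is a Poisson measure with intensity
$ds\,du\,q(dz)$, compensated on $G_2$. Any solution solves the martingale problem for
$\cL$, and this is all we use.

\vip

{\bf Assumption $(R_{k,p})$:} $k\geq2$ is an integer and $p\geq k+1$. We have
$b\in C^{k+1}_b$ and $\sigma_l\in C^{k+2}_b$. The functions $h$ and $\gamma$ are
measurable, and $\gamma$ is nonnegative and bounded. There are measurable
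$\eta,\rho:G\to[0,\infty)$, with $\rho$ bounded and
$\int_G(\eta^\iota+\eta^p)dq<\infty$, such that
$$\|h(.,z)\|_{C^{k+\iota}}\leq\eta(z),\qquad
\|\nabla\gamma(.,z)\|_{C^{k+\iota-1}}\leq\rho(z).$$

{\bf Assumption $(S)$:} The matrices $I+\nabla h(y,z)$ are invertible, with uniformly
bounded inverses.

\vip

Let $\mu(y,du)$ be the jump kernel, that is, the image of $\gamma(y,z)q(dz)$ by
$h(y,.)$. For $\e\geq0$ and $\xi\in\rd$, the almost plane waves are the elements of
$$\cW_\e(\xi)=\big\{w\in C^1(\rd,\mathbb C):\ w(0)=1,\ |w|\leq1,\
|\nabla w-i\xi w|\leq\e|\xi|\big\}.$$
The central quantity of the paper is
\begin{equation}\label{psi}
\Psi_\e(y,\xi)=\inf_{w\in\cW_\e(\xi)}\int_\rd(1-\re w(u))\,\mu(y,du).
\end{equation}
It is nonnegative, nonincreasing in $\e$ and nondecreasing in $\mu$. For $\e=0$ it is
$\int(1-\cos\xi\cdot u)\mu(y,du)$, the real part of the symbol of the jumps.

The interaction between a varying rate and non-summable jumps is measured by
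$$B(R)=\int_{G_2}\rho(z)\eta(z)\min(1,R\eta(z))\,q(dz).$$

{\bf Assumption $(V)$:} There is $\e>0$ such that for each $M>0$, the function
$\Psi_\e(y,\xi)-MB(|\xi|)$ is bounded below on $\{y\in\rd,|\xi|\geq1\}$.

\vip

This is automatic if $\int_{G_2}\rho\eta\,dq<\infty$, in particular if $G=G_1$ or if
the rate is constant on $G_2$. Since $B(R)=o(R)$ by dominated convergence, $(V)$ also
holds if $\Psi_\e(y,\xi)\geq c|\xi|$ for all $y$ and all large $\xi$.

\begin{pro}\label{exist}
Under $(R_{k,p})$, $(S)$ and $(V)$, the martingale problem for $(\cL,C^\infty_c)$ is
well-posed among c\`adl\`ag processes.
\end{pro}

We call $p(t,x,dy)$ the law of $X^x_t$, and we set $P_tf(x)=E[f(X^x_t)]$.

\subsection{Propagation of smoothness}

Fix a smooth radial function $\chi$, equal to $1$ on $\{|\xi|\leq1\}$ and to $0$ on
$\{|\xi|\geq2\}$. The Littlewood-Paley blocks are the Fourier multipliers
$\Pi_0=\chi(D)$ and $\Pi_j=\chi(2^{-j}D)-\chi(2^{1-j}D)$, $j\geq1$. We denote by
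$\kappa_j$ the (even) convolution kernel of $\Pi_j$. For $r\in\rr$ and $a\geq0$, put
$$|u|_a=\sup_y\jb y^{-a}|u(y)|,\qquad\|u\|_{r,a}=\sup_{j\geq0}2^{jr}|\Pi_ju|_a,
\qquad\|u\|_r=\|u\|_{r,0}.$$
For $r>0$ not an integer, $\|.\|_r$ is equivalent to the H\"older norm of order $r$,
see \cite{bcd}. Estimates on $P_t$ with $r<0$ give, by duality, regularity of the law.

\begin{pro}\label{propa}
Assume $(R_{k,p})$, $(S)$ and $(V)$, and let $-k<r<k+1$. There is $K$ such that
$\|P_tf\|_r\leq Ke^{Kt}\|f\|_r$ for all $t\geq0$ and $f\in C^\infty_b$.
\end{pro}

For $G=G_1$, this is close to results of \cite{f,bgr}, and an example in \cite{f}
shows that $(S)$ cannot be dropped. Neither can $(V)$. Take $d=2$, $b=\sigma=0$,
$G=G_2=(0,1)$, $h(y,z)=(z,0)$, $\gamma(y)=2+\sin y_2$, and
$q=\sum_{n\geq1}z_n^{-3/2}\delta_{z_n}$ with $z_n=2^{-10^n}$. For
$f_n(y)=e^{2i\pi y_1/z_n}$ we have $P_tf_n=f_n\,e^{tc_n\gamma}$, where
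$$c_n=\int\Big(e^{2i\pi z/z_n}-1-\frac{2i\pi z}{z_n}\Big)q(dz)
=-\frac{2i\pi}{z_n}\sum_{l\leq n}z_l^{-1/2}+O(z_n^3).$$
So for $t>0$, $\|\partial_2P_tf_n\|_\infty$ is of order $z_n^{-3/2}$, while
$\|f_n\|_{5/4}$ is of order $z_n^{-5/4}$.

\subsection{Regularization}

Let $\lambda>0$ and $\beta\geq0$. The parameter $\beta$ lets the noise degenerate at
infinity.

\vip

{\bf Assumption $(W_{\lambda,\beta})$:} There are $\e>0$ and $C$ such that for all
$y\in\rd$ and $|\xi|\geq1$,
$$\Psi_\e(y,\xi)\geq\lambda\log\big(|\xi|/\jb y^\beta\big)-C.$$

\begin{pro}\label{gain}
Assume $(R_{k,p})$, $(S)$, $(V)$ and $(W_{\lambda,\beta})$. Let $t>0$,
$-k<r<r'<k+1$ and $a=\beta(r'-r)$. If $r'-r<\lambda t$ and $a+|r'|<p$, there is $C$
such that
$$\|P_tf\|_{r',a}\leq C\|f\|_r\qquad\hbox{for all }f\in C^\infty_b.$$
\end{pro}

We can now state the main theorem. We agree that $p/0=\infty$.

\begin{theo}\label{result}
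Assume $(R_{k,p})$, $(S)$, $(V)$ and $(W_{\lambda,\beta})$. Let $t>0$ and
$$s(t)=\min(\lambda t,\,k,\,p/\beta).$$

(a) For every $x$, the law $p(t,x,dy)$ has a density $p(t,x,.)$. It lies in
$W^{s,1}(\rd)$ for all $0\leq s<s(t)$, and in $C^n_b(\rd)$ for all integers
$0\leq n<s(t)-d$.

(b) Let $m,n\geq0$ be integers with $m\leq k$, $n+d<k$, $m+n+d<\lambda t$ and
$m+\beta(m+n+d)<p$. Then $\nabla_x^m\nabla_y^np(t,x,y)$ exists, is continuous in
$(x,y)$, and is bounded by $C_t\jb x^p$.

(c) If the assumptions hold for all $k,p,\lambda$ and some $\beta$, then
$p(t,.,.)\in C^\infty(\rd\times\rd)$ for all $t>0$.
\end{theo}

\subsection{Other assumptions}

Here is the non-degeneracy condition of \cite{f}, written in any dimension and without
the measurability and local boundedness requirements, which we do not need. It makes
sense for any integer $k\geq1$, any $p\geq0$ and any $\theta>0$.

\vip

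{\bf Assumption $(H_{k,p,\theta})$:} For all $y\in\rd$ and $n\geq1$, there is a finite
measure $0\leq\mu_n(y,.)\leq\mu(y,.)$ with $\mu_n(y,\rd)\geq n$ and
$$\sum_{l\leq k}\|\nabla_u^l\mu_n(y,.)\|_{TV}\leq C\jb y^pe^{\theta n}\mu_n(y,\rd),$$
where $C$ does not depend on $y,n$.

\begin{lem}\label{tract}
(i) $(H_{k,p,\theta})$ implies $(W_{\lambda,p/k})$ for every $\lambda<k/\theta$.

(ii) For any jump kernel,
$$\Psi_\e(y,\xi)\geq\frac16\int(\xi\cdot u)^2\,
\indiq_{\{|u||\xi|\leq1,\ |\xi\cdot u|\geq3\e|\xi||u|\}}\,\mu(y,du).$$

(iii) Let $G=\rd$ and $q(dz)=dz$. Suppose that $h$ is $C^2$ in $z$, that $\gamma$ is
$C^1$ in $z$, and that
$$\sup_y\int\big[\gamma\,(|\nabla_zh|+|\nabla_z^2h|)+|\nabla_z\gamma||\nabla_zh|\big]dz<\infty.$$
Let $\varsigma(y,z)$ be the smallest singular value of $\nabla_zh(y,z)$. Then for
$\e<1$ and $|\xi|\geq1$,
$$\Psi_\e(y,\xi)\geq(1-\e)\int\indiq_{\{\varsigma^2(y,z)\geq1/|\xi|\}}\gamma(y,z)dz-C.$$

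(iv) Suppose that $\mu(y,.)\geq\sum_l\gamma_l(y)\int_0^1\delta_{zv_l(y)}\,dz/z$, for
finitely many bounded vector fields $v_l$ and bounded rates $\gamma_l\geq0$. Then
$(W_{\lambda,0})$ holds as soon as, for some $c>0$,
$$\lambda<\inf_{y\in\rd,\,|e|=1}\ \sum_l\gamma_l(y)\indiq_{\{|e\cdot v_l(y)|\geq c\}}.$$
\end{lem}

The proof is in the Appendix. Point (ii) gives a condition of Kallenberg's type
\cite{ka}, and (iii) one of the type used in \cite{bcl,bc}.

When $d=1$, $\sigma=0$, $G=G_1$ and $\gamma=\gamma(y)$, the assumption $(A_{k+1,p})$
of \cite{f}, with $p\geq k+1\geq3$, is our $(R_{k,p})$. The assumption $(S)$ of
\cite{f} implies ours, and $(V)$ is automatic. Hence Theorem \ref{result} and Lemma
\ref{tract}-(i) give the following.

\begin{cor}\label{coro}
Under the assumptions of \cite[Theorem 2.3]{f}, the law $p(t,x,dy)$ has a density for
every $t>0$. This density lies in $W^{s,1}(\rr)$ for $0\leq s<\min(kt/\theta,k)$, and
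in $C^n_b(\rr)$ for $0\leq n<\min(kt/\theta,k)-1$.
\end{cor}

{\bf Examples:} Assume $(S)$, and $(R_{k,p})$ for all $k,p$.

\vip

$\bullet$ Let $d=1$, let $q$ be the counting measure on $G=G_1=\{1,2,...\}$, and let
$h(y,z)=v(y)\exp(-z^\delta)$ with $0<\delta<1/2$. If $|v|$ and $\gamma$ are bounded
away from $0$, then (ii) gives $\Psi_{1/3}\geq c(\log|\xi|)^{1/\delta-1}$ for large
$\xi$. So the density is $C^\infty$ for all $t>0$. This kernel is purely atomic, with
Blumenthal-Getoor index $0$.

\vip

$\bullet$ Let $\alpha\in[1,2)$, and suppose that
$c\delta^{2-\alpha}\leq\int_{|u|\leq\delta}(e\cdot u)^2\mu(y,du)\leq C\delta^{2-\alpha}$
for all $y$, all $|e|=1$ and all small $\delta$. Then (ii) gives
$\Psi_\e\geq c'|\xi|^\alpha$ for small $\e$ and large $\xi$. So $(V)$ holds, and the
density is $C^\infty$ for all $t>0$. Here the variation is infinite, the rate may
depend on $(y,z)$, and $q$ may be singular.

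\vip

$\bullet$ In case (iv), with $G=G_1$, the density is $C^n$ for $t>(n+d)/\lambda$.
Each rate $\gamma_l$ may vanish in places, as long as the others take over.

\subsection{Comments}

In Corollary \ref{coro}, the class $C^{k-2}_b$ is reached for $t>(k-1)\theta/k$,
whereas \cite{f} needs $t>(k-1)\theta$. If $(H_{k,p,k/\lambda})$ and the regularity
assumptions hold for every $k$, one can already recover the speed $\lambda t$ from
\cite{f} by letting $k\to\infty$. By Lemma \ref{tract}-(i), one derivative of the
measures $\mu_n$ is in fact enough for this.

\vip

The next statement, proved in the Appendix, shows that the exponents are optimal and
that one cannot take $\e=0$ in $(W_{\lambda,\beta})$.

\begin{pro}\label{opt}
Let $d=1$, $b=\sigma=0$, $\gamma=1$ and $G=G_1$. Fix $p\geq k+1\geq3$ and $\theta>0$.

(i) There is a process as in Corollary \ref{coro} whose density at time $t$ is not in
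$W^{s,1}$ for $s>kt/\theta$, and not in $C^n$ for $n\geq kt/\theta-1$.

(ii) For each $s>k$, there is a process as in Corollary \ref{coro} whose density is
in $W^{s,1}$ for no $t>0$.

(iii) There is a process satisfying $(S)$, and $(R_{k,p})$ for all $k,p$, such that
$\inf_y\Psi_0(y,\xi)\geq c|\xi|^{1/6}$ for large $\xi$, but $p(t,x,dy)$ is singular
for all $t,x$.
\end{pro}

The process in (iii) is a Feller process with bounded smooth coefficients. It shows
that Theorem 1.1-(i) of Schilling-Wang \cite{sw}, which derives a density from
$\inf_y\Psi_0(y,\xi)/\log|\xi|\to\infty$, cannot hold as stated in the arXiv version
of that paper.

We do not claim that $(W_{\lambda,\beta})$ is necessary for a given process to have a
smooth density.

\section{Smoothness of the density}\label{mainproof}

We take Propositions \ref{exist} and \ref{gain} for granted in this section.

\vip

\begin{proof} {\bf of Theorem \ref{result}.}
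Put $\varrho_j(x,y)=\int\kappa_j(y-y')p(t,x,dy')$. Then
$p(t,x,.)=\sum_j\varrho_j(x,.)$ in the sense of distributions.

\vip

{\bf Step 1.} Let $0<s<s(t)$. Proposition \ref{gain} applies with $r=-s$ and $r'>0$
small. For $f$ bounded and measurable, $\Pi_jf\in C^\infty_b$ and
$\|\Pi_jf\|_{-s}\leq C2^{-js}\|f\|_\infty$. Since $r'>0$, the norm $\|.\|_{r',a}$
controls $|.|_a$, so that
$$\Big|\int f(y)\varrho_j(x,y)dy\Big|=|P_t\Pi_jf(x)|\leq C\jb x^p2^{-js}\|f\|_\infty.$$
Thus $\|\varrho_j(x,.)\|_{L^1}\leq C\jb x^p2^{-js}$. Since $\varrho_j(x,.)$ has its
spectrum in $\{|\xi|\leq2^{j+1}\}$, Bernstein's inequalities give
$$\|\varrho_j(x,.)\|_{W^{s',1}}\leq C\jb x^p2^{j(s'-s)},\qquad
\|\varrho_j(x,.)\|_{C^n}\leq C\jb x^p2^{j(n+d-s)}.$$
The series converges in $W^{s',1}$ if $0\leq s'<s$, and in $C^n_b$ if $n+d<s$. This
proves (a).

\vip

{\bf Step 2.} Under the conditions of (b), Proposition \ref{gain} applies with $r=-s$,
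where $s$ is slightly larger than $n+d$, and with $r'$ slightly larger than $m$. For
every $l\geq0$, $\nabla^l_y\varrho_j(.,y)=P_t[\nabla^l\kappa_j(y-.)]$, whence
$$\|\nabla_y^l\varrho_j(.,y)\|_{r',a}\leq C\|\nabla^l\kappa_j\|_{-s}\leq C_l2^{j(l+d-s)}.$$
As $r'>m$, the derivatives $\nabla_x^{m'}\nabla_y^l\varrho_j$ with $m'\leq m$ exist,
are continuous in $x$, and are bounded by $C_l\jb x^p2^{j(l+d-s)}$. They are jointly
continuous, by the same bound for $l+1$. For $l\leq n$ these bounds are summable in
$j$. This proves (b), and (c) follows.
\end{proof}

\section{Propagation and gain of smoothness}\label{gainproof}

We now prove Propositions \ref{exist}, \ref{propa} and \ref{gain}. We assume
$(R_{k,p})$, $(S)$ and $(V)$, and we fix $\e\in(0,1)$ for which $(V)$ holds, as well as
$(W_{\lambda,\beta})$ when it is assumed.

The pair $(r,a)$ stays in a fixed compact subset of
$$\{(r,a):\ -k<r<k+1,\ a\geq0,\ a+|r|<p\}.$$
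The letter $K$ stands for constants that depend only on this compact set, on $\e$, and
on the data in the assumptions. Let $\cE$ be the space of complex functions $u$ with
$\|u\|_s<\infty$ for all $s<k+1$. For $u\in\cE$, the series $\sum_j\Pi_ju$ converges to
$u$ in $C^2_b$.

If $\kappa$ stays in a bounded set of Schwartz functions, convolution with
$R^d\kappa(R\,.)$ is bounded for $|.|_a$, uniformly in $R\geq1$ and $a\in[0,p]$. The
usual Bernstein inequalities therefore hold with weights. If $v$ has its spectrum in
$\{|\xi|\leq2S\}$ with $S\geq1$, then
\begin{equation}\label{bern}
|\nabla^lv|_a\leq K_lS^l|v|_a,
\end{equation}
where $K_l$ depends only on $l,d,p$. Moreover, for $j\geq1$,
\begin{equation}\label{bern2}
|\Pi_ju|_a\leq K2^{-jl}|\nabla^lu|_a,\quad\hbox{and}\quad
\Pi_ju=\sum_{|\alpha|=l}\partial^\alpha v_\alpha\ \hbox{ with }\
|v_\alpha|_a\leq K2^{-jl}|\Pi_ju|_a.
\end{equation}

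Call a mark $z$ {\it small} if $\eta(z)\leq1/4$, and {\it large} otherwise. We move the
large marks of $G_2$ to $G_1$. This changes $b$ by a $C^{k+1}_b$ function, leaves
$\Psi_\e$ unchanged, and does not increase $B$.

Next, for $n$ large, we add a few small marks with $\gamma=1$ and $\rho=0$. We add one
to $G_1$, with mass $n$ and $h=b/n$. For each $l$ we add one to $G_2$, with mass $n^2$
and $h=\sigma_l/n$. Let $q^n$ be the resulting measure, and set
$$\cL^n\phi=\frac1n\Delta\phi+\int\gamma(.,z)D_z\phi\;q^n(dz).$$
The integral $\int(\eta^\iota+\eta^p)dq^n$ is bounded in $n$, the function $B$ is
unchanged, and the new jump kernel dominates $\mu$. By Taylor's formula,
\begin{equation}\label{approx}
\|\cL^n\phi-\cL\phi\|_\infty\leq Kn^{-1/2}\|\phi\|_{5/2}.
\end{equation}

\begin{lem}\label{start}
For $f\in C^\infty_b$, there is $u^n\in C([0,\infty),C^2_b)\cap C^1([0,\infty),C_b)$
such that $\partial_tu^n=\cL^nu^n$, $u^n(0)=f$, and
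$\sup_{t\leq T}\|u^n(t)\|_s<\infty$ for all $T>0$ and $s<k+1$.
\end{lem}

\begin{proof}{\bf .}
Fix $s\in(k,k+1)$ and $\delta\in(0,1/4)$. Split the integral in $\cL^n$ as $J'+J''$,
according to whether $\eta\leq\delta$ or not. We have
\begin{equation}\label{taylor}
D_zu=\int_0^1(1-\tau)^{\iota-1}\,\nabla^\iota u(.+\tau h)[h^{\otimes\iota}]\,d\tau.
\end{equation}
This gives $\|J'u\|_{s-2}\leq c_\delta\|u\|_s$, where
$c_\delta=C\int_{\eta\leq\delta}\eta^\iota dq^n$ tends to $0$ with $\delta$. The chain
rule gives $\|J''u\|_{s-1}\leq C_\delta\|u\|_s$, because
$\int_{\eta>\delta}(1+\eta)^kdq^n<\infty$.

For $j\geq1$, the heat semigroup satisfies
$\|\Pi_je^{t\Delta}g\|_\infty\leq Ce^{-ct4^j}\|\Pi_jg\|_\infty$, see
\cite[Lemma 2.4]{bcd}. Hence for $t\leq T_0\leq1$,
$$\Big\|\int_0^te^{(t-\tau)\Delta/n}(J'+J'')u(\tau)d\tau\Big\|_s
\leq C_n\big(c_\delta+C_\delta\sqrt{T_0}\big)\sup_{\tau\leq T_0}\|u(\tau)\|_s.$$
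Choose $\delta$, then $T_0$, so that the constant is less than $1$. Duhamel's equation
then has a unique solution among the $u\in C([0,T_0],C_b)$ that are bounded for
$\|.\|_s$. As $T_0$ does not depend on the initial value, we can iterate. By
uniqueness, the solution does not depend on $s$. By interpolation it is continuous in
$C^2_b$. So $\cL^nu^n$ is continuous in $C_b$, and the equation holds classically.
\end{proof}

We need bounds on $u^n$ that are uniform in $n$. The large jumps act as a bounded
operator.

\begin{lem}\label{large}
For $z$ large and $u\in\cE$, $\|\gamma D_zu\|_{r,a}\leq K(1+\eta(z))^p\|u\|_{r,a}$.
\end{lem}

\begin{proof}{\bf .}
Put $L=1+\eta(z)$, and let $\Phi$ be either the identity or $y\mapsto y+h(y,z)$. Let
$v=\Pi_{j'}u$, $S=2^{j'}$ and $R=2^j$. We claim that
\begin{equation}\label{three}
|\Pi_j(\gamma\,v\circ\Phi)|_a\leq KL^a\min\big\{1,(LS/R)^{k+1},(LR/S)^k\big\}|v|_a.
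\end{equation}
The first bound follows from $\jb{\Phi(y)}\leq L\jb y$. For the second we may assume
$j\geq1$. We use (\ref{bern2}) and the estimate
$|\nabla^{k+1}(\gamma\,v\circ\Phi)|_a\leq KL^a(LS)^{k+1}|v|_a$, which comes from the
chain rule and (\ref{bern}).

For the third we may assume $j'\geq1$, and we write
$v=\sum_{|\alpha|=k}\partial^\alpha v_\alpha$ as in (\ref{bern2}). By $(S)$, the matrix
$M=(\nabla\Phi)^{-1}$ satisfies $|\nabla^lM|\leq KL^l$ for $l\leq k$. Starting from
$\varphi=\gamma\,\kappa_j(.-x)$, we apply $k$ times the identity
$$\int\varphi\,(\partial_lg)\circ\Phi=-\int\sum_m\partial_m(M_{ml}\varphi)\;g\circ\Phi.$$
We end with $v_\alpha\circ\Phi$ integrated against a function bounded by
$K\sum_{l\leq k}L^{k-l}|\nabla^l\kappa_j(.-x)|$. This proves (\ref{three}).

Now $|v|_a\leq S^{-r}\|u\|_{r,a}$. We multiply (\ref{three}) by $R^r$ and sum over
$j'$, separating the ranges $S<R/L$, $R/L\leq S\leq LR$ and $S>LR$. Since $-k<r<k+1$,
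the sum is at most $KL^{a+|r|}(1+\log L)\|u\|_{r,a}\leq KL^p\|u\|_{r,a}$.
\end{proof}

The small jumps hardly mix distant frequencies.

\begin{lem}\label{small}
For $z$ small, $u\in\cE$ and $j\geq0$,
$$\sum_{j':\,|j'-j|\geq4}|\Pi_j(\gamma D_z\Pi_{j'}u)|_a\leq K\eta^\iota(z)\,2^{-jr}\|u\|_{r,a}.$$
\end{lem}

\begin{proof}{\bf .} We write $\eta=\eta(z)$ and $N=d+p+1$.

\vip

{\bf Step 1.} Let $2\leq m\leq k+2$ and $g\in C^m_b$. Let $\Theta:\rd\to\rd$ satisfy
$\|\Theta-{\rm id}\|_{C^m}\leq K\eta$ and $|\nabla\Theta|\leq3/2$. Let $v$ be bounded,
with spectrum in $\{|\xi|\leq2S\}$, where $S\geq1$, and let $R=2^j\geq8S$. Fix $x$, and
suppose that $|\nabla^lv(\Theta(x)+y)|\leq US^l\jb{Ry}^N$ for all $y$ and all
$l\leq m$. We show that
\begin{equation}\label{local}
|\Pi_j(g\,v\circ\Theta)(x)|\leq KU\|g\|_{C^m}(1+\eta S)R^{-m}.
\end{equation}
Put $\ell(y)=\Theta(x)+\nabla\Theta(x)y$. Taylor's formula gives
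$$\Theta(x+y)=\ell(y)+P(y)+O(\eta|y|^m),\qquad g(x+y)=Q(y)+O(\|g\|_{C^m}|y|^m),$$
where $P,Q$ are polynomials and $P$ has only terms of degree $2$ to $m-1$. In
particular $S|P(y)|\leq R|P(y)|\leq KR^{-1}\jb{Ry}^m$. Expanding $v$ around $\ell(y)$,
we find
$$g(x+y)v(\Theta(x+y))=Q(y)\sum_{l<m}\frac1{l!}\nabla^lv(\ell(y))[P(y)^{\otimes l}]+{\rm Rem}(y),$$
with $|{\rm Rem}(y)|\leq KU\|g\|_{C^m}(1+\eta S)R^{-m}\jb{Ry}^{N'}$ for some $N'$
depending only on $m,N$. The first term has its spectrum in $\{|\xi|\leq3S\}$, while
$\hat\kappa_j$ vanishes on $\{|\xi|\leq4S\}$. So its integral against $\kappa_j$ is
zero. Integrating the remainder against $\kappa_j$ gives (\ref{local}).

\vip

{\bf Step 2.} Now let $m=k+\iota$, $g\in C^m_b$, $\tau\in[0,1]$ and
$\Phi={\rm id}+\tau h(.,z)$. Let $R=2^j$ and $S=2^{j'}$ with $|j-j'|\geq4$, and let $v$
be $\Pi_{j'}u$ or one of its derivatives. We show that
\begin{equation}\label{offd}
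|\Pi_j(g\,v\circ\Phi)|_a\leq K\|g\|_{C^m}(1+\eta S)\Lambda|v|_a,\qquad
\Lambda=\begin{cases}R^{-m}&\hbox{if }R>S,\\ RS^{-m}&\hbox{if }R<S.\end{cases}
\end{equation}
If $R>S$, this is (\ref{local}) with $\Theta=\Phi$ and $U=K\jb x^a|v|_a$.

Suppose $R<S$. Since $|\nabla h|\leq1/4$, the map $\Phi$ is a diffeomorphism. Its
inverse $\Theta$ is as in Step 1, and $J=\det\nabla\Theta$ satisfies
$\|J-1\|_{C^{m-1}}\leq K\eta$. With $\varphi=\kappa_j(.-x)$, a change of variables
gives
$$\Pi_j(g\,v\circ\Phi)(x)=\sum_{|j''-j'|\leq1}\int v(y)\,
\Pi_{j''}\big[J\,(g\circ\Theta)\,(\varphi\circ\Theta)\big](y)\,dy.$$
As $2^{j''}\geq8R$, we can apply Step 1 at the point $y$, with
$(\varphi,R,2^{j''})$ in place of $(v,S,R)$ and with
$U=U(y)=KR^d\jb{R(\Theta(y)-x)}^{-N}$. We do so for the factor $g\circ\Theta$ at order
$m$, and for $(J-1)\,g\circ\Theta$ at order $m-1\geq2$. The function $\Pi_{j''}[...](y)$
is thus bounded by
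$$KU(y)\|g\|_{C^m}(1+\eta R)(S^{-m}+\eta S^{1-m}).$$
Since $1+\eta R\leq2R$ and $\int\jb y^aU(y)dy\leq K\jb x^a$, we get (\ref{offd}).

\vip

{\bf Step 3.} Let $v=\Pi_{j'}u$. If $\eta S\leq1$, we apply (\ref{offd}) in
(\ref{taylor}), with $g=\gamma h^{\otimes\iota}$ and with $\nabla^\iota v$ in place of
$v$. If $\eta S>1$, we apply it to each term in the definition of $\gamma D_zv$. In
both cases,
$$|\Pi_j(\gamma D_zv)|_a\leq K(\eta S)^\iota\Lambda|v|_a
\leq K\eta^\iota\min\big\{(S/R)^{k+1},(R/S)^k\big\}S^{-r}\|u\|_{r,a}.$$
We conclude by summing over $j'$, using $-k<r<k+1$.
\end{proof}

We now introduce the wave packets. Set $\e_0=\e/(2K_1+2p)<1/2$, with $K_1$ from
(\ref{bern}), and fix a unit vector $e_1$. Let $\vartheta$ be smooth, supported in the
ball of center $e_1$ and radius $\e_0$, and equal to $1$ near $e_1$. Write
$\vartheta(\zeta)=\int e^{i\zeta\cdot y}\psi(y)dy$. For an invertible matrix $A$,
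with transpose $A^*$, put
$$Tu(x,A)=\int u(x+Ay)\psi(y)dy=\vartheta(A^*D)u(x),\qquad R_A=|\det A|^{-1/d}.$$
We only use packets that are small and not too distorted, namely those in
$$\cA=\{A:\ |A|\leq2/R_A,\ |A^{-1}|\leq2R_A,\ R_A\geq1/\e_0\}.$$
Choose smooth functions $\omega_1,\omega_2$ with values in $[0,1]$ as follows. The
first equals $1$ on orthogonal matrices and is supported in
$\{|U|\leq2,|U^{-1}|\leq2\}$. The second equals $0$ on $(0,1/\e_0]$ and $1$ on
$[2/\e_0,\infty)$. Then $\omega(A)=\omega_1(R_AA)\omega_2(R_A)$ vanishes outside $\cA$.
Fix $j_0$ with $2^{j_0}\geq2/\e_0$, and define
$$\Omega_{r,a}(x,A)=\omega(A)R_A^r\jb x^{-a},\qquad
N_{r,a}(u)=\max\Big\{\max_{j\leq j_0}|\Pi_ju|_a,\ \sup_{x,A}|\Omega_{r,a}Tu|\Big\}.$$

\begin{lem}\label{norm}
Let $u\in\cE$.

(i) Let $A\in\cA$. On $\{|H|\leq1/2\}$, the map $H\mapsto Tu(x,(I+H)A)$ involves only
the blocks $\Pi_ju$ with $R_A/12\leq2^j\leq12R_A$. This map and its first two
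derivatives are bounded by $K\jb x^aR_A^{-r}\|u\|_{r,a}$.

(ii) $K^{-1}\|u\|_{r,a}\leq N_{r,a}(u)\leq K\|u\|_{r,a}$.
\end{lem}

\begin{proof}{\bf .}
The functions $\zeta\mapsto\vartheta(R_AA^*(I+H)^*\zeta)$ and their first two
derivatives in $H$ are supported in $\{1/6\leq|\zeta|\leq6\}$, and they form a bounded
set of smooth functions. This gives (i) and the upper bound in (ii).

For $1/2\leq|\zeta_0|\leq2$, there is an orthogonal matrix $O$ such that
$U=O/|\zeta_0|$ satisfies $U^*\zeta_0=e_1$. Then $\vartheta(U^*\zeta)=1$ near
$\zeta_0$. A partition of unity provides finitely many such matrices $U_l$, and
functions $\chi_l\in C^\infty_c$, such that
$$\Pi_ju=\sum_l\chi_l(2^{-j}D)\,Tu(.,2^{-j}U_l)\qquad(j\geq1).$$
For $j>j_0$ we have $\omega(2^{-j}U_l)=1$, so $|\Pi_ju|_a\leq K2^{-jr}N_{r,a}(u)$. For
$j\leq j_0$ this bound is obvious.
\end{proof}

For $z$ small, $x\in\rd$ and $A\in\cA$, consider the segment
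\begin{equation}\label{path}
c(s)=\big(x+sh(x,z),\ (I+s\nabla h(x,z))A\big),\qquad s\in[0,1].
\end{equation}
We lift $D_z$ to functions $F$ of $(x,A)$ by setting
$$\tilde D_zF(x,A)=F(c(1))-F(c(0))-\indiq_{G_2}(z)(F\circ c)'(0).$$

\begin{lem}\label{comm}
For $z$ small, $u\in\cE$, $x\in\rd$, $A\in\cA$ and $R=R_A$, the error
$E(u)=T(\gamma D_zu)(x,A)-\gamma(x,z)\tilde D_zTu(x,A)$ satisfies
$$|E(u)|\leq K\big[\eta^\iota+\indiq_{G_2}\,\rho\eta\min(1,R\eta)\big](z)\;
\jb x^aR^{-r}\|u\|_{r,a}.$$
\end{lem}

\begin{proof}{\bf .}
We write $E(u)=\sum_{j'}E(\Pi_{j'}u)$, and we omit $z$. If
$2^{j'}\notin[2^{-8}R,2^8R]$, then $\tilde D_zT\Pi_{j'}u(x,A)=0$ by Lemma
\ref{norm}-(i), and
$$|E(\Pi_{j'}u)|\leq K\jb x^a\sum_{R/12\leq2^j\leq12R}|\Pi_j(\gamma D_z\Pi_{j'}u)|_a.$$
Here $|j-j'|\geq4$, so Lemma \ref{small} bounds the sum of these terms as required.

There remains a bounded number of blocks $v=\Pi_{j'}u$, with $2^{j'}$ comparable to
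$R$. For $y\in\rd$, put $y'=x+Ay$, $\bar h=h(x)+\nabla h(x)Ay$ and
$$\Xi(e)=v(y'+e)-v(y')-\indiq_{G_2}\,e\cdot\nabla v(y').$$
Then $D_zv(y')=\Xi(h(y'))$ and $\tilde D_zTv(x,A)=\int\Xi(\bar h)\psi(y)dy$. Therefore
$$E(v)=\int\Big\{[\gamma(y')-\gamma(x)]\,\Xi(h(y'))
+\gamma(x)\big[\Xi(h(y'))-\Xi(\bar h)\big]\Big\}\psi(y)dy.$$
We have
$$|\gamma(y')-\gamma(x)|\leq\frac{2\rho|y|}R,\qquad
|h(y')-\bar h|\leq\frac{2\eta|y|^2}{R^2},\qquad|h(y')|+|\bar h|\leq K\eta\jb y.$$
Put $U=\jb y^{p+1}\jb x^aR^{-r}\|u\|_{r,a}$, and let $e$ be on the segment
$[h(y'),\bar h]$. By (\ref{bern}),
\begin{align*}
|\Xi(h(y'))|&\leq KUR\eta,&|\nabla\Xi(e)|&\leq KUR&&\hbox{if }z\in G_1,\\
|\Xi(h(y'))|&\leq KUR\eta\min(1,R\eta),&|\nabla\Xi(e)|&\leq KUR^2\eta&&\hbox{if }z\in G_2.
\end{align*}
The result follows, since $\rho$ is bounded and $\psi$ decays rapidly.
\end{proof}

The next lemma is the maximum principle on which everything rests.

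\begin{lem}\label{maxp}
Let $u\in\cE$, $\Omega=\Omega_{r,a}$ and $V=\Omega\,Tu$. Suppose that
$N_{r,a}(u)=1=V(x,A)$ for some $(x,A)$. Then $A\in\cA$, and $\xi=(A^*)^{-1}e_1$
satisfies $1\leq R_A/2\leq|\xi|\leq2R_A$. For all $\delta\in(0,1)$,
$$\re\big[\Omega\,T\cL^nu\big](x,A)\leq-(1-\delta)\Psi_\e(x,\xi)+KB(|\xi|)+K/\delta.$$
\end{lem}

\begin{proof}{\bf .}
The first claims hold because $\omega(A)\neq0$. Write $R=R_A$. We have $|V|\leq1$
everywhere. By Lemma \ref{norm}, $\|u\|_{r,a}\leq K$, and then $V(x,A)=1$ forces
$\omega(A)\geq1/K$.

\vip

{\bf Step 1.} We check that $w(y)=V(x+y,A)$ belongs to $\cW_\e(\xi)$. Clearly
$|w|\leq1=w(0)$. The function $y\mapsto e^{-i\xi\cdot y}Tu(y,A)$ has its spectrum in
the centered ball of radius $2\e_0R$, and $\e_0R\geq1$. So (\ref{bern}) gives
$$|(\nabla-i\xi)Tu(.,A)|_a\leq K_1\e_0R\,|Tu(.,A)|_a.$$
Also $\omega(A)R^r|Tu(.,A)|_a=1$ and $|\nabla\jb y^{-a}|\leq p\jb y^{-a}$. Hence
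$$|\nabla w-i\xi w|\leq K_1\e_0R+p\leq(K_1+p)\e_0R=\e R/2\leq\e|\xi|.$$

{\bf Step 2.} Let $z$ be small, let $c$ be as in (\ref{path}), and put $V_1=V(c(1))$.
We show that
\begin{equation}\label{s2}
\re[\Omega\,\tilde D_zTu](x,A)\leq-(1-\delta/2)(1-\re V_1)+K\eta^\iota/\delta.
\end{equation}
Write $V\circ c=\nu\phi$, with $\nu(s)=\Omega(c(s))/\Omega(x,A)$ and
$\phi(s)=\Omega(x,A)Tu(c(s))$. Then $\nu(0)=\phi(0)=1$, and $|\phi|\leq K$ by Lemma
\ref{norm}-(i). Since $\omega(A)\geq1/K$, we have $|\nu'|\leq K\eta$ and
$|\nu''|\leq K\eta^2$. In particular $|\phi(1)-V_1|\leq K\eta$, which proves (\ref{s2})
if $z\in G_1$.

Let $z\in G_2$. As $\re V$ is maximal at $c(0)$, we have $\re\phi'(0)=-\nu'(0)$. So the
left side of (\ref{s2}) equals
\begin{align*}
\re[\phi(1)-1-\phi'(0)]={}&-(1-\re V_1)-(\nu(1)-1)\,\re(\phi(1)-1)\\
&-(\nu(1)-1-\nu'(0))\\
\leq{}&-(1-\re V_1)+K\eta|V_1-1|+K\eta^2.
\end{align*}
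But $|V_1|\leq1$ implies $|V_1-1|^2\leq2(1-\re V_1)$. Young's inequality gives
(\ref{s2}).

\vip

{\bf Step 3.} We now undo the deformation of $A$, by the argument behind Glaeser's
inequality. Write $\nabla h(x,z)=s_0H$ with $|H|=1$ and $0\leq s_0\leq\eta$. For
$|s|\leq1/2$, put
$$\Gamma(s)=1-\re V\big(x+h(x,z),(I+sH)A\big).$$
Then $0\leq\Gamma\leq2$, and $|\Gamma''|\leq K$ by Lemma \ref{norm}-(i). Thus
$0\leq\Gamma(0)+s\Gamma'(0)+Ks^2$ for $|s|\leq1/2$. Taking $s=\pm\sqrt{\Gamma(0)}/3$,
or $s\to0$ if $\Gamma(0)=0$, we get $|\Gamma'(0)|\leq K\sqrt{\Gamma(0)}$. Hence
$$1-\re V_1=\Gamma(s_0)\geq\Gamma(0)-K\eta\sqrt{\Gamma(0)}-K\eta^2
\geq(1-\delta/2)\Gamma(0)-K\eta^2/\delta.$$
Note that $\Gamma(0)=1-\re w(h(x,z))$.

\vip

{\bf Step 4.} We combine Steps 2 and 3 with Lemma \ref{comm}, and we integrate over
the small marks. Their contribution to $\re[\Omega\,T\cL^nu](x,A)$ is at most
$$-(1-\delta)\int_{\eta\leq1/4}\big(1-\re w(h(x,z))\big)\gamma(x,z)q^n(dz)+KB(R)+K/\delta.$$
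The large marks have bounded mass, so by Step 1 this integral is at least
$\Psi_\e(x,\xi)-K$. Also $B(R)\leq2B(|\xi|)$. By Lemmas \ref{large} and \ref{norm}, the
large marks contribute at most $K$. Finally, $\re V(.,A)$ is maximal at $x$, so
$$\re[\Omega\,T\Delta u](x,A)=\jb x^{-a}\Delta\big(\jb.^a\,\re V(.,A)\big)(x)\leq K.$$
Adding these three contributions ends the proof.
\end{proof}

\begin{lem}\label{unif}
Let $t>0$ and $f\in C^\infty_b$. Suppose either that $r'=r\in(-k,k+1)$ and $a=0$, or
that we are under the hypotheses of Proposition \ref{gain}. Then
$$\|u^n(t)\|_{r',a}\leq Ke^{Kt}\|f\|_r,$$
where $K$ does not depend on $n$ or $f$, nor on $t$ in the first case.
\end{lem}

\begin{proof}{\bf .}
Put $\lambda'=(r'-r)/t$. For $s\in[0,t]$, set $r_s=r+\lambda's$ and
$a_s=a_0+\beta\lambda's$, where $a_0>0$ is small. (In the first case, $r_s=r$ and
$a_s=a_0$.) By convexity, the pairs $(r_s,a_s)$ stay in an admissible compact set that
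does not depend on $a_0$. Write $u=u^n$. We show that for a large constant $L$, the
function $e^{-Ls}N_{r_s,a_s}(u(s))$ is maximal at $s=0$. We may assume that it is not
identically zero.

Its supremum over $[0,t]$ is that of the moduli of the continuous functions
$$e^{-Ls}\jb x^{-a_s}\Pi_ju(s,x)\quad(j\leq j_0),\qquad
e^{-Ls}\,\Omega_{r_s,a_s}(x,A)\,Tu(s)(x,A).$$
They tend to $0$, uniformly in $s$, as $|x|+R_A\to\infty$. Indeed $a_0>0$, and $u$ is
bounded for $\|.\|_{r''}$ with some $r''>r'$ by Lemma \ref{start}. As
$\cA\cap\{R_A\leq M\}$ is compact for each $M$, the supremum is attained, say at time
$s$.

Suppose that $s>0$. Multiplying $u$ by a complex constant, we may assume that
$N_{r_s,a_s}(u(s))=1$ and that the maximizing function equals $e^{-Ls}$ at the maximum
point. The real part of its time derivative at this point is then nonnegative.

If this function is of the first kind, we get $L\leq|\Pi_j\cL^nu(s)|_{a_s}$. This is at
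most $K$. Indeed, Lemmas \ref{large} and \ref{small} apply, and the Laplacian and the
remaining blocks, for which $j'\leq j_0+3$, are bounded by (\ref{bern}) and
(\ref{taylor}).

If it is of the second kind, Lemma \ref{maxp} gives
$$L\leq\lambda'\log\big(R_A/\jb x^\beta\big)-(1-\delta)\Psi_\e(x,\xi)+KB(|\xi|)+K/\delta.$$
When $\lambda'=0$, the first term is absent and we take $\delta=1/2$. Otherwise
$\lambda'<\lambda$, and we define $\delta$ by $1-2\delta=\lambda'/\lambda$. By
$(W_{\lambda,\beta})$, the first term is then at most $(1-2\delta)\Psi_\e(x,\xi)+K$. In
both cases,
$$L\leq-\delta\Psi_\e(x,\xi)+KB(|\xi|)+K/\delta,$$
and the right side is bounded above thanks to $(V)$.

So $s=0$ if $L$ is large enough, independently of $n$, $f$ and $a_0$. By Lemma
\ref{norm}-(ii), $\|u(t)\|_{r',a+a_0}\leq Ke^{Lt}\|f\|_{r,a_0}\leq Ke^{Lt}\|f\|_r$. It
remains to let $a_0\to0$.
\end{proof}

\begin{proof} {\bf of Propositions \ref{exist}, \ref{propa} and \ref{gain}.}
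The operator $\cL$ maps $C^\infty_c$ to continuous functions vanishing at infinity, and
it satisfies the positive maximum principle. So for each initial law, its martingale
problem has a c\`adl\`ag solution in the one-point compactification of $\rd$, by
\cite[Theorem 4.5.4]{ek}. Since $\|\cL[\chi(./M)]\|_\infty\to0$ as $M\to\infty$, this
solution stays in $\rd$, by \cite[Theorem 4.3.8]{ek}.

Let $X$ be any solution, and let $f\in C^\infty_b$. By truncation and mollification,
the martingale property extends to the function $(s,y)\mapsto u^n(t-s,y)$. Using
(\ref{approx}), and Lemma \ref{unif} with $r=r'=5/2$, we get
\begin{align*}
\big|E[f(X_t)]-E[u^n(t,X_0)]\big|
&=\Big|E\int_0^t(\cL-\cL^n)u^n(t-s,X_s)ds\Big|\\
&\leq Kte^{Kt}n^{-1/2}\|f\|_{5/2}.
\end{align*}
So the law of $X_0$ determines that of $X_t$. This implies uniqueness and the Markov
property, by \cite[Theorem 4.4.2]{ek}. The same inequality shows that $u^n(t)\to P_tf$
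uniformly. Hence $\Pi_ju^n(t)\to\Pi_jP_tf$ for each $j$, and the bounds of Lemma
\ref{unif} pass to the limit.
\end{proof}

\section{Appendix}

We begin with the criteria for $(W_{\lambda,\beta})$.

\vip

\begin{proof} {\bf of Lemma \ref{tract}.}
Let $w\in\cW_\e(\xi)$ and $e=\xi/|\xi|$. Then $|w-\partial_ew/(i|\xi|)|\leq\e$. For any
finite measure $\nu\geq0$, an integration by parts gives
\begin{equation}\label{bv}
\int(1-\re w)\,d\nu\geq(1-\e)\nu(\rd)-\|\partial_e\nu\|_{TV}/|\xi|.
\end{equation}

{\bf Point (i).} Let $\e<1/2$ and $\nu=\mu_n(y,.)$. By the Landau-Kolmogorov inequality
in $L^1$, applied after mollification,
$$\|\partial_e\nu\|_{TV}\leq C\|\nu\|_{TV}^{1-1/k}\|\partial_e^k\nu\|_{TV}^{1/k}
\leq C_1\jb y^{p/k}e^{\theta n/k}\nu(\rd).$$
Take for $n$ the integer part of $(k/\theta)\log[\e|\xi|/(C_1\jb y^{p/k})]$. If
$n\geq1$, (\ref{bv}) gives $\Psi_\e(y,\xi)\geq(1-2\e)n$. This is trivially true if
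$n\leq0$. So $(W_{\lambda,p/k})$ holds with $\lambda=(1-2\e)k/\theta$.

\vip

{\bf Point (ii).} The function $e^{-i\xi\cdot u}w(u)$ is $\e|\xi|$-Lipschitz, so
$|w(u)-e^{i\xi\cdot u}|\leq\e|\xi||u|$. Since $|w|\leq1$,
$$1-\re w(u)\geq\frac12|1-w(u)|^2\geq\frac14|1-e^{i\xi\cdot u}|^2-\frac12\e^2|\xi|^2|u|^2.$$
On the set in the statement, this is at least
$(\frac{11}{48}-\frac1{18})(\xi\cdot u)^2\geq\frac16(\xi\cdot u)^2$.

\vip

{\bf Point (iii).} Fix $y$, and put $M=|\xi|^{1/2}$ and
$g=\min(1,(2M\varsigma-1)_+)$. This function of $z$ is locally Lipschitz, with
$g\leq2M|\nabla_zh|$ and $|\nabla_zg|\leq2M|\nabla_z^2h|$. Let $\nu\leq\mu(y,.)$ be the
image of the finite measure $g\gamma\,dz$ by $h(y,.)$. On the support of $g$, the
vector field $Z=(\nabla_zh)^{-1}e$ satisfies
$$|Z|\leq2M\leq4M^2|\nabla_zh|,\qquad|\nabla_zZ|\leq4M^2|\nabla_z^2h|.$$
So $g\gamma Z$ and its divergence have $L^1$ norms at most $CM^2$. For a test function
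$\varphi$, we have $(\partial_e\varphi)\circ h=Z\cdot\nabla_z(\varphi\circ h)$.
Integrating by parts in $z$, we get $\|\partial_e\nu\|_{TV}\leq CM^2=C|\xi|$. We
conclude by (\ref{bv}), since $g=1$ where $\varsigma^2\geq1/|\xi|$.

\vip

{\bf Point (iv).} Let $C_1$ bound the $|v_l|$, and let $|\xi|\geq1$. If
$|e\cdot v_l(y)|\geq c$, the function $z\mapsto w(zv_l(y))$ belongs to the
one-dimensional class $\cW_{C_1\e/c}(\xi\cdot v_l(y))$. We apply (\ref{bv}) to it, with
$\nu=\indiq_{[1/|\xi|,1]}(z)dz/z$, for which $\|\nu'\|_{TV}\leq2|\xi|$. This gives
$$\int_0^1\big(1-\re w(zv_l(y))\big)\frac{dz}z\geq(1-C_1\e/c)\log|\xi|-2/c.$$
It remains to multiply by $\gamma_l(y)$, to sum over these $l$, and to take $\e$ small.
\end{proof}

\begin{proof} {\bf of Proposition \ref{opt}.}
All three examples have the same form. Let $Y$ be a driftless subordinator with L\'evy
measure $q$ on $G=(0,\infty)$. Let $F$ be an increasing diffeomorphism of $\rr$, with
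inverse $\Theta$, such that $F'$ and $\Theta'$ are bounded. Then
$X^x_t=F(\Theta(x)+Y_t)$ has generator (\ref{gen}), with $b=\sigma=0$, $\gamma=1$ and
$$h(y,z)=F(\Theta(y)+z)-y.$$
Since $1+\partial_yh=F'(\Theta(y)+z)\Theta'(y)$ is bounded below by a positive
constant, $(S)$ holds.

\vip

{\bf Point (i).} Take $F={\rm id}$ and $q(dz)=\lambda z^{-1}e^{-z}dz$, with
$\lambda=k/\theta$. Put $\delta_n=e^{-1-n/\lambda}$ and
$q_n(dz)=(1-\chi(2z/\delta_n))q(dz)$. The mass of $q_n$ is at least
$\lambda\int_{\delta_n}^1(1-z)dz/z\geq n$, and
$\|q_n\|_{W^{k,1}}\leq C\delta_n^{-k}\leq Ce^{\theta n}$. So the assumptions of
\cite{f} hold with $\mu_n=q_n$.

The density of $Y_t$ is $g_t(y)=c_ty^{\lambda t-1}e^{-y}\indiq_{\{y>0\}}$. It is $C^n$
on $\rr$ only if $n<\lambda t-1$. Its Fourier transform has modulus
$\jb\xi^{-\lambda t}$, whereas that of a $W^{s,1}$ function is $O(|\xi|^{-s})$.

\vip

{\bf Point (ii).} We may assume that $k+\delta<s<k+1$ for some $\delta>0$. We keep the
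same $q$, and we take
$$\Theta'(y)=2+\sum_{j\geq1}2^{-j(k+\delta)}\cos(2^jy).$$
Then $\Theta'$ and $F'$ lie in the H\"older space $C^{k+\delta}_b$. Hence
$\|h(.,z)\|_{C^{k+1}}\leq C(z^\delta+z)$, and $(R_{k,p})$ holds. Let $\mu_n(y,.)$ be
the image of $q_n$ by $h(y,.)$. Its density is
$q_n(\Theta(y+u)-\Theta(y))\Theta'(y+u)$, so $(H_{k,p,\theta})$ holds as in (i).

The density of $X^x_t$ is $g_t(\Theta(y)-\Theta(x))\Theta'(y)$, and its first factor is
positive and $C^{k+1}$ on $(x,\infty)$. If this density were in $W^{s,1}$, so would be
$\varphi\Theta'$, for $\varphi\in C^\infty_c((x,\infty))$ with $\int\varphi=1$. But the
Fourier transform of $\varphi\Theta'$ at $2^j$ is equivalent to $2^{-j(k+\delta)}/2$ as
$j\to\infty$, and this is not $O(2^{-js})$.

\vip

{\bf Point (iii).} Let $J$ be the set of positive integers lying in none of the open
intervals $(10^l,\frac32\,10^l)$, $l\geq1$. We take
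$$F(y)=2y+\sin y,\qquad
q=\sum_{j\in J}2^{j/2}\big(\delta_{2^{-j}}+\delta_{2\cdot2^{-j}}+\delta_{3\cdot2^{-j}}\big).$$
Then $\|h(.,z)\|_{C^m}\leq C_mz$ for all $m$, so $(R_{k,p})$ holds for all $k,p$.

For $n=10^l$ and $\xi_l=2\pi2^n$, the atoms with $j\leq n$ do not contribute to the
exponent of $Y$ at $\xi_l$. Hence
$$\int(1-\cos\xi_lz)\,q(dz)\leq C\sum_{j\geq3n/2}2^{j/2}4^{n-j}\leq C2^{-n/4}.$$
So $|E[e^{i\xi_lY_t}]|\to1$ as $l\to\infty$. By the Riemann-Lebesgue lemma, the law of
$Y_t$ has no absolutely continuous part. The same is then true of $X^x_t$.

Finally we bound $\Psi_0(y,\xi)$ from below, for $2^{n-1}\leq|\xi|\leq2^n$ with $n$
large. If $n\in J$, put $m=1$. Otherwise, choose $m\in\{2,3\}$ such that
$|F^{(m)}(\Theta(y))|\geq1/\sqrt2$. In both cases $j=\lceil n/m\rceil$ belongs to $J$.
Indeed, if $10^l<n<\frac32\,10^l$, then $10^l/3\leq j\leq10^l$. With $v=2^{-j}$, we have
$|\xi|v^m\in[1/8,1]$. The mean value theorem for finite differences gives
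$$\sum_{l=1}^m(-1)^{m-l}\binom ml\,\xi h(y,lv)=\xi v^mF^{(m)}(y')$$
for some $y'\in[\Theta(y),\Theta(y)+3v]$. For $n$ large, uniformly in $y$, the modulus
of the right side lies in $[1/16,3]$. So one of the numbers $\xi h(y,lv)$, $l=1,2,3$,
is at distance at least $1/112$ from $2\pi\mathbb Z$. The corresponding atom of $q$
gives $\Psi_0(y,\xi)\geq c2^{j/2}\geq c|\xi|^{1/6}$.
\end{proof}

\end{document}
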